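\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Wesley's Bounds for Book Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wesley proved that $R(B_{n-1},B_n)=4n-1$ when $n\le 20$ and when $2n-1$ is a prime power congruent to $1$ modulo $4$. We give a short, self-contained proof. The infinite family follows from squaring one $2\times 2$ block matrix. The same criterion, applied to Paley's Hadamard matrices and their doubles, replaces the computer search for every $n\le 20$ that is not divisible by $4$. The five remaining values have certificates that can be checked by hand.
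\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(G_1,G_2)$ is the least $N$ for which every red/blue coloring of the edges of $K_N$ has a red $G_1$ or a blue $G_2$. The known values are collected in \cite{Survey}. Here both graphs are \emph{books}: $B_n$ is an edge together with $n$ further vertices, its \emph{pages}, each joined to both ends of that edge. In particular $B_0=K_2$. In 1978, Rousseau and Sheehan \cite{RS} used Goodman's count of monochromatic triangles \cite{Goodman} to obtain the following bound.

\begin{theorem}[Rousseau--Sheehan]\label{ThmUpper}
For every $n\ge 1$ we have $R(B_{n-1},B_n)\le 4n-1$.
\end{theorem}

Wesley \cite{Wesley} conjectured that equality always holds, and proved it for an infinite family of $n$ and for $n\le 20$. For the infinite family he derives six inequalities that a two-block Cayley graph must satisfy, computes the difference counts of the residues and nonresidues of a finite field, and checks the inequalities one at a time. The small values come from SAT and integer programming solvers, and nine of the resulting graphs are tabulated. Lidick\'y, McKinley, Pfender, and Van Overberghe \cite{LMPV} independently reached $n\le 21$ by computer. Further cases, found with AI assistance by Turturean and others, have been announced through \cite{Epoch}.

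Our proof starts from a sufficient condition that treats both colors at once: \emph{the signed adjacency matrix has row sums $-1$, and no two of its rows have positive inner product.} For Wesley's graphs this takes one matrix multiplication to verify. The condition can also be met by deleting two rows and columns from a suitable Hadamard matrix, and this explains most of the small values without any search. The identity behind the condition yields Theorem \ref{ThmUpper} as well, so we assume no result on Ramsey numbers.

The tools are classical. The Hadamard matrices are Paley's \cite{Paley}, and the doubling is a modification of Sylvester's. Symmetric designs with a polarity were used to build Ramsey graphs by Parsons \cite{Parsons}. The closest work in method is that of Dai and Lin \cite{DaiLin}, who count pages through inner products of rows of conference and Hadamard matrices in the neighboring problems $R(B_n,B_n)$ and $R(B_{n-2},B_n)$.

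Section \ref{SecResults} lists the results. Section \ref{SecSeidel} proves the upper bound and the infinite family, and Section \ref{SecSmall} treats $n\le 20$. The Appendix contains the five certificates and their verification.

\section{Results}\label{SecResults}

Our purpose is to prove the main theorem of \cite{Wesley}.

\begin{theorem}[Wesley]\label{ThmMain}
Let $n$ be a positive integer. Then $R(B_{n-1},B_n)=4n-1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $2n-1$ is a prime power congruent to $1$ modulo $4$;
\item[(ii)] $n\le 20$.
\end{enumerate}
\end{theorem}

Fifteen of the twenty values in (ii) are instances of one general statement.

\begin{theorem}\label{ThmDouble}
Let $m$ be odd, and suppose that $2m-1$ or $4m-1$ is a prime power. Then $R(B_{n-1},B_n)=4n-1$ for both $n=m$ and $n=2m$.
\end{theorem}

We claim no priority for the values in Theorem \ref{ThmDouble}. To our recollection, the case in which $n=m$ and $4m-1$ is a prime power is among the results of Turturean announced in \cite{Epoch}, and other cases may be known too.

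The values left over are $n=4,8,12,16,20$, for which we have no uniform construction. For $n=4$ we describe a graph directly. For the other four we use sets found by Wesley's search, and we verify them from scratch with $n-1$ counts each.

\section{Seidel Matrices}\label{SecSeidel}

We write $I$, $J$, and $\one$ for the identity matrix, the all-ones matrix, and the all-ones vector.

\begin{definition}
The \emph{Seidel matrix} of a red/blue coloring of $K_N$ is the symmetric matrix $S$ with zero diagonal in which $S_{uv}=1$ if $uv$ is red and $S_{uv}=-1$ if $uv$ is blue. Let $p(uv)$ be the number of monochromatic triangles that contain $uv$. The coloring is \emph{$n$-good} if $p(uv)\le n-2$ on red edges and $p(uv)\le n-1$ on blue edges.
\end{definition}

Thus $R(B_{n-1},B_n)>N$ exactly when $K_N$ has an $n$-good coloring.

\begin{lemma}\label{LemCount}
A coloring of $K_N$ whose Seidel matrix $S$ has row sums $r_u$ is $n$-good if and only if
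\begin{equation}\label{EqGood}
(S^2)_{uv}+S_{uv}(r_u+r_v+2)\le 4n-2-N \qquad\text{for all } u\ne v.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=S_{uv}$. The requirement on $uv$ is $4p(uv)\le 4n-6-2s$, and
\[
4p(uv)=\sum_{w\ne u,v}(1+sS_{uw})(1+sS_{vw})=N-4+s(r_u+r_v)+(S^2)_{uv}. \qedhere
\]
\end{proof}

Summing \eqref{EqGood} gives the argument of Rousseau and Sheehan in matrix form.

\begin{proof}[Proof of Theorem \ref{ThmUpper}]
Suppose that $K_N$ has an $n$-good coloring with $N=4n-1$. We have $\sum_{u\ne v}(S^2)_{uv}=\sum_u r_u^2-N(N-1)$, so summing \eqref{EqGood} over ordered pairs gives $\sum_u r_u(3r_u+2)\le 0$. Since $r(3r+2)>0$ for each nonzero integer $r$, all $r_u$ vanish. The red graph is then regular of odd degree $2n-1$ on an odd number of vertices, which is impossible.
\end{proof}

\begin{corollary}\label{CorObtuse}
Suppose that some Seidel matrix $S$ of order $4n-2$ satisfies $S\one=-\one$ and $(S^2)_{uv}\le 0$ for all $u\ne v$. Then $R(B_{n-1},B_n)=4n-1$.
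\end{corollary}

\begin{proof}
Condition \eqref{EqGood} holds with $N=4n-2$, and Theorem \ref{ThmUpper} gives the matching upper bound.
\end{proof}

Let $q$ be an odd prime power, let $\chi$ be the quadratic character of $\F_q$ with $\chi(0)=0$, and let $Q$ be the matrix with entries $Q_{xy}=\chi(x-y)$ for $x,y\in\F_q$. It is symmetric for $q\equiv 1\pmod 4$ and skew-symmetric for $q\equiv 3\pmod 4$. We need only the standard identities
\begin{equation}\label{EqPaley}
Q\one=0,\qquad QQ^T=qI-J.
\end{equation}
The first holds because $\sum_w\chi(w)=0$. For the second, the diagonal entries of $QQ^T$ are $q-1$, and for $t=x-y\ne 0$ its $(x,y)$ entry is
\[
\sum_w\chi(w+t)\chi(w)=\sum_{w\ne 0}\chi(1+t/w)=-\chi(1)=-1.
\]

\begin{proof}[Proof of Theorem \ref{ThmMain}(i)]
Let $q=2n-1$. Wesley's graph has the Seidel matrix
\[
S=\begin{pmatrix}Q&Q-I\\ Q-I&-Q\end{pmatrix},
\qquad\text{and}\qquad
S^2=\begin{pmatrix}M&0\\ 0&M\end{pmatrix}
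\]
with $M=Q^2+(Q-I)^2=(2q+1)I-2(J+Q)$. As $S\one=-\one$ and $J+Q$ has no negative entry, Corollary \ref{CorObtuse} applies.
\end{proof}

\section{Hadamard Matrices and Small Values}\label{SecSmall}

A \emph{Hadamard matrix} is a square $\pm1$ matrix with pairwise orthogonal rows. The next lemma turns one such matrix into two Ramsey numbers.

\begin{lemma}\label{LemHadamard}
Let $C$ be a symmetric matrix of order $4m-2$, and let $d$ be the vector of its diagonal entries. If
\[
H=\begin{pmatrix}1&1&\one^T\\ 1&-1&-d^T\\ \one&-d&C\end{pmatrix}
\]
is a Hadamard matrix, then $R(B_{n-1},B_n)=4n-1$ for $n=m$ and $n=2m$.
\end{lemma}

\begin{proof}
Orthogonality of the rows of $H$ amounts to
\begin{equation}\label{EqCore}
\one^Td=0,\qquad C\one=d-\one,\qquad Cd=d+\one,\qquad C^2+J+dd^T=4mI.
\end{equation}
Let $S$ be $C$ with its diagonal replaced by zeros. Then $S\one=-\one$ and $Sd=d$, and for $u\ne v$ we have
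\[
(S^2)_{uv}=(C^2)_{uv}-S_{uv}(d_u+d_v)=-(1+S_{uv}d_u)(1+S_{uv}d_v)\le 0.
\]
Corollary \ref{CorObtuse} now settles $n=m$. For $n=2m$, take the Seidel matrix
\[
T=\begin{pmatrix}S&C&-d&\one\\ C&-S&-d&-\one\\ -d^T&-d^T&0&-1\\ \one^T&-\one^T&-1&0\end{pmatrix}
\]
of order $8m-2$. By \eqref{EqCore}, its row sums are $-1$ and
\[
T^2=\begin{pmatrix}S^2+4mI&E&-2(\one+d)&0\\ *&S^2+4mI&0&-2(\one-d)\\ *&*&8m-3&0\\ *&*&*&8m-3\end{pmatrix},
\]
where the starred blocks are given by symmetry and $E=SC-CS+dd^T-J$. The entry $E_{uv}=S_{uv}(d_v-d_u)+d_ud_v-1$ is $0$ if $d_u=d_v$, and is $\pm2-2$ otherwise. So no off-diagonal entry of $T^2$ is positive, and Corollary \ref{CorObtuse} applies again.
\end{proof}

Both of Paley's constructions can be put in the form that the lemma requires.

\begin{proof}[Proof of Theorem \ref{ThmDouble}]
Suppose first that $q=2m-1$ is a prime power. Since $m$ is odd, $q\equiv1\pmod 4$. Take
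\[
C=\begin{pmatrix}Q+I&Q-I\\ Q-I&-Q-I\end{pmatrix},\qquad d=\begin{pmatrix}\one\\-\one\end{pmatrix}.
\]
Then $C^2$ is block diagonal with both blocks equal to $2Q^2+2I=4mI-2J$. Together with $Q\one=0$, this gives \eqref{EqCore}.

Suppose next that $q=4m-1$ is a prime power, so that $q\equiv 3\pmod 8$ and $\chi(-1)=\chi(2)=-1$. By \eqref{EqPaley}, the rows of $Q-I$ have sum $-1$ and pairwise inner product $-1$. Adding a first row and column of ones therefore produces a Hadamard matrix. Permute its columns by $y\mapsto -y$. The $(x,y)$ entry becomes $\chi(x+y)$ if $x+y\neq0$, and $-1$ if $x+y=0$, so the resulting matrix $H$ is symmetric. Moreover $H_{00}=-1$, and $H_{0x}=\chi(x)=-\chi(2x)=-H_{xx}$ for $x\ne 0$. With the index $0$ placed second, $H$ is as in Lemma \ref{LemHadamard}.
\end{proof}

For $n=8,12,16,20$ we use two complementary circulant blocks, as in \cite{Wesley,LMPV}. The edges between the blocks then need no checking, and the other edges are all controlled by one function.

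\begin{lemma}\label{LemTwoBlock}
Let $X=-X\subseteq\Z_{2n-1}\setminus\{0\}$ and $Y\subseteq \Z_{2n-1}$, with $|X|=n-2$ and $|Y|=n-1$. Put
\[
\lambda(t)=|X\cap(X+t)|+|Y\cap(Y+t)|.
\]
If $\lambda(t)\le n-2$ for $t\in X$, and $\lambda(t)\le n-3$ for all other $t\ne0$, then $K_{4n-2}$ has an $n$-good coloring.
\end{lemma}

\begin{proof}
Take two copies $V_1,V_2$ of $\Z_{2n-1}$. Color $uv$ red if $u,v\in V_1$ and $v-u\in X$, if $u,v\in V_2$ and $v-u\notin X$, or if $u\in V_1$, $v\in V_2$ and $v-u\in Y$. Color the other edges blue.

Let $u\in V_1$ and $v\in V_2$. For each $t\ne 0$, exactly one of the edges $\{u,u+t\}\subseteq V_1$ and $\{v,v-t\}\subseteq V_2$ has the color of $uv$. In either case, the triangle it spans with $uv$ is closed by an edge from $V_1$ to $V_2$ of difference $v-u-t$. Hence $p(uv)=|Y|-1=n-2$ if $uv$ is red, and $p(uv)=(2n-1-|Y|)-1=n-1$ if $uv$ is blue.

Now let $u,v$ lie in the same copy, with $t=v-u$. By inclusion--exclusion, that copy contributes $|X\cap(X+t)|$ to $p(uv)$ if $t\in X$, and one more than this if $t\notin X$. The other copy contributes $|Y\cap(Y+t)|$ if $uv$ is red, and one more than this if $uv$ is blue. The hypothesis gives the required bounds.
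\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}(ii)}

For $m=3,5,7,9,13,15,19$ the number $2m-1$ is a prime power, and for $m=1,11,17$ the number $4m-1$ is prime. So Theorem \ref{ThmDouble} covers every $n\le 20$ that is not divisible by $4$. The Appendix gives a $4$-good coloring of $K_{14}$, and sets satisfying Lemma \ref{LemTwoBlock} for $n=8,12,16,20$. Theorem \ref{ThmUpper} supplies the upper bounds. \qed

\appendix
\section{Graph Data}

\paragraph{The case $n=4$.}
The critical graph is known to be unique \cite{Shao}, so only the description below is ours. Take vertices $a,b$ and $x_i,y_i,z_i$ for $i\in\Z_4$. The red edges are $ab$ and, for each $i$,
\[
ax_i,\ \ by_i,\ \ x_iy_i,\ \ x_ix_{i+1},\ \ y_iy_{i+1},\ \ z_iz_{i+1},\ \ x_iz_i,\ \ x_iz_{i+1},\ \ y_iz_{i+2},\ \ y_iz_{i+3}.
\]
The coloring is preserved by the shift $i\mapsto i+1$, by $(x_i,y_i,z_i)\mapsto(x_{-i},y_{-i},z_{1-i})$, and by $(a,b,x_i,y_i,z_i)\mapsto(b,a,y_i,x_i,z_{i+2})$. Up to these symmetries every edge appears in the following table, so the coloring is $4$-good.

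\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
red edge & $ab$ & $ax_0$ & $x_0x_1$ & $x_0y_0$ & $x_0z_0$ & $z_0z_1$ & \\
$p$ & 0 & 2 & 2 & 0 & 2 & 2 & \\
\hline
blue edge & $ay_0$ & $az_0$ & $x_0x_2$ & $x_0y_1$ & $x_0y_2$ & $x_0z_2$ & $z_0z_2$\\
$p$ & 3 & 3 & 3 & 3 & 2 & 3 & 2\\
\hline
\end{tabular}
\end{center}

\paragraph{The cases $n=8,12,16,20$.}
The sets $X$ and $Y$ below are taken from the appendix of \cite{Wesley}. Because $\lambda(-t)=\lambda(t)$, it suffices to list $\lambda(1),\dots,\lambda(n-1)$. The entries with $t\in X$ are in bold. Each bold entry is at most $n-2$ and each other entry is at most $n-3$, as Lemma \ref{LemTwoBlock} requires.

\begin{center}
\small
\begin{tabular}{|c|c|l|}
\hline
 & $X$ & $\pm\{1,3,6\}$\\
$n=8$ & $Y$ & $\{0,3,4,7,8,9,10\}$\\
 & $\lambda$ & $\mathbf{4},5,\mathbf{6},5,5,\mathbf{6},5$\\
\hline
 & $X$ & $\pm\{4,6,8,9,10\}$\\
$n=12$ & $Y$ & $\{4,5,6,9,12,13,16,18,19,21,22\}$\\
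 & $\lambda$ & $9,9,9,\mathbf{10},9,\mathbf{10},9,\mathbf{8},\mathbf{10},\mathbf{10},7$\\
\hline
 & $X$ & $\pm\{1,2,3,6,8,14,15\}$\\
$n=16$ & $Y$ & $\{1,2,3,4,5,6,8,9,10,14,16,19,22,25,29\}$\\
 & $\lambda$ & $\mathbf{14},\mathbf{14},\mathbf{14},13,13,\mathbf{13},13,\mathbf{13},13,11,13,11,13,\mathbf{14},\mathbf{14}$\\
\hline
 & $X$ & $\pm\{1,4,7,8,9,12,13,14,16\}$\\
$n=20$ & $Y$ & $\{0,1,2,3,10,11,14,17,21,23,25,27,28,29,30,31,34,35,37\}$\\
 & $\lambda$ & $\mathbf{17},17,17,\mathbf{18},17,16,\mathbf{17},\mathbf{18},\mathbf{16},16,17,\mathbf{18},\mathbf{18},\mathbf{18},16,\mathbf{17},17,17,17$\\
\hline
\end{tabular}
\end{center}

\end{document}
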